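\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Density estimates by comparison with cones]{Density estimates for degenerate Ginzburg-Landau energies by comparison with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the density estimates of Savin and Zhang for $Q$-minimizers and minimizers of energies modeled on
\[
J(v,\Omega)=\int_{\Omega}\Big\{|\nabla v|^{p}+(1-v^{2})^{m}\Big\}dx,\qquad 1<p<m.
\]
A comparison with truncated cones bounds the energy by the $L^1$ distance to a pure phase. The Sobolev inequality turns this bound into a one-step recursion along a geometric sequence of radii. For minimizers the argument allows measurable coefficients, and it removes the restriction $p<\frac{n}{n-1}$ from a theorem of Zhang.
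\end{abstract}

\maketitle

\section{Introduction}
In the Ginzburg-Landau description of a medium with two phases, the state is a function $v$ from an open set $\Omega\subset\mathbb R^n$ to $[-1,1]$, and a typical energy is
\begin{equation}\label{model}
J(v,\Omega)=\int_{\Omega}\Big\{|\nabla v|^{p}+(1-v^{2})^{m}\Big\}dx.
\end{equation}
The choice $p=m=2$ leads to the Allen-Cahn equation. For $m>p$ the wells $\pm1$ are called degenerate, and one-dimensional transitions approach them only at an algebraic rate.

For $p=m=2$, the work of Modica and Mortola \cite{MM} shows that rescaled minimizers subconverge in $L^1_{loc}$ to two pure phases separated by a minimal surface. Caffarelli and C\'ordoba \cite{CC} proved that each phase fills a definite fraction of every large ball centered on the interface. This \emph{density estimate} yields locally uniform convergence of the level sets.

The estimate has since been studied for energies
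\begin{equation}\label{energy}
J(v,\Omega)=\int_{\Omega}E(\nabla v,v,x)\,dx,
\end{equation}
where $E$ is a Borel function such that, for $\tau\in[-1,1]$,
\begin{equation}\label{growth}
\lambda\big(|\xi|^{p}+(1+\tau)^{m}\chi_{\{\tau\leq0\}}\big)\leq E(\xi,\tau,x)\leq\Lambda\big(|\xi|^{p}+(1+\tau)^{m}\big).
\end{equation}
Here $0<\lambda\le\Lambda$, and minimality is required only up to a factor.

\begin{definition}
Let $Q\ge1$. A function $u\in W^{1,p}_{loc}(\Omega,[-1,1])$ is a $Q$-minimizer of \eqref{energy} if $J(u,\Omega')\leq Q\,J(v,\Omega')$ whenever $\Omega'\subset\subset\Omega$ is open and $v\in W^{1,p}_{loc}(\Omega,[-1,1])$ agrees with $u$ outside $\Omega'$. If $Q=1$, we call $u$ a minimizer.
\end{definition}

Density estimates for $Q$-minimizers are due to Farina and Valdinoci \cite{FV} when $m\le p$, and to Dipierro, Farina and Valdinoci \cite{DFV} when $m>p$ and $\frac{pm}{m-p}>n$. Savin and Zhang reached all $m>p$ in the following form \cite[Theorem 1.1]{SZ}. We call a constant \emph{universal} if it depends only on $n,p,m,Q,\lambda,\Lambda$.

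\begin{theorem}\label{thm1}
Let $1<p<m$, assume \eqref{growth}, and let $u$ be a $Q$-minimizer of \eqref{energy}. For each $\epsilon>0$ there are $\rho_0,\delta>0$, depending only on $\epsilon$ and universal constants, with the following property. If
\[
\big|\{u\geq0\}\cap B_{\rho}\big|\geq\epsilon\rho^{n}
\]
at one radius $\rho\geq\rho_{0}$, then
\[
\big|\{u\geq0\}\cap B_{R}\big|\geq\delta R^{n}\qquad\text{whenever }R\ge\rho\text{ and }B_R\subset\Omega.
\]
\end{theorem}

\begin{remark}\label{rem1}
For small $\epsilon$ our proof gives $\rho_0=\epsilon^{-m}$ and $\delta=4^{-n}\epsilon$. As in \cite{SZ}, $\delta$ may be replaced by a universal constant once $R/\rho$ is large in terms of $\epsilon$.
\end{remark}

The purpose of this note is to give a simpler proof. The argument in \cite{SZ} follows the scheme of \cite{CC}. It uses a radial competitor with the decay of the one-dimensional transition, applies the coarea formula between this competitor and $u$, and derives a difference inequality with a long delay for a weighted sum of volumes and potential energies. We use none of these steps. Instead we prove the Caccioppoli-type inequality
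\begin{equation}\label{key}
J(u,B_R)\le\frac CR\int_{B_{2R}}(1+u)\,dx\qquad(R\ge4,\ B_{2R}\subset\Omega),
\end{equation}
whose right side is linear in $1+u$ regardless of $p$ and $m$. The Sobolev and H\"older inequalities then compare the densities in $B_R$ and $B_{4R}$ directly.

The closest precedent for \eqref{key} is in the proof of \cite[Lemma 2.2]{Z}. There Zhang compares a minimizer with a piecewise linear radial function, equal to a constant $k>-1$ in an inner ball, and selects the transition annulus by the pigeonhole principle. The resulting cost is $CR^{-1}$ times the measure of $\{u\ge k\}$. Our observation is that a point contributes to this cost only for a set of radii of length at most $(u-k)^+$. This makes the bound useful at $k=-1$, where the factor $Q$ is harmless.

The other ingredients are also familiar. Averaging over radii appears in \cite{DS,SZ}. Savin and Valdinoci \cite{SV} combined it with a Sobolev inequality and a doubling of the radius in a nonlocal problem. Cesaroni, Muratov and Novaga \cite[Appendix]{CMN} simplified the classical density estimate by using integral averages of $u$ and a simpler test function.

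Our method also gives the second result of Savin and Zhang \cite[Theorem 1.2]{SZ}, in which no initial density is assumed.

\begin{theorem}\label{thm2}
Let $1<p<m$. There are universal $\delta,R_0>0$ such that every minimizer $u$ of \eqref{model} with $u(0)=0$ satisfies
\[
\big|\{u\geq0\}\cap B_R\big|\geq\delta R^{n}\quad\text{and}\quad\big|\{u\leq0\}\cap B_R\big|\geq\delta R^{n}
\]
whenever $R\ge R_0$ and $B_R\subset\Omega$.
\end{theorem}

In \cite{SZ} this is reduced to Theorem~\ref{thm1} by sliding a radial supersolution and applying gradient estimates and the Harnack inequality. We repeat the proof of Theorem~\ref{thm1} with the level $-1$ raised to $-1+R^{-1/m}$. The only additional tool is the classical H\"older continuity of minimizers, which also gives meaning to $u(0)$.

\begin{remark}
We do not use the Euler-Lagrange equation, so rough coefficients are allowed; see Theorem~\ref{thm3}. For such energies the estimate was obtained in \cite{Z}, using Theorem~\ref{thm1}, when $1<p<\frac n{n-1}$.
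\end{remark}

\section{Proof of Theorem~\ref{thm1}}
The proof has three steps. The letters $C,c$ denote positive universal constants, which are fixed only when they carry a subscript. We write
\[
\theta_R=R^{-n}\big|\{u\ge0\}\cap B_R\big|,\qquad e(x)=E(\nabla u(x),u(x),x).
\]

\subsection{Comparison with cones}
Only the case $k=-1$ of the next lemma is needed in this section.

\begin{lemma}\label{cone}
Let $u$ be a $Q$-minimizer, $k\in[-1,0]$, $R\ge4$ and $B_{2R}\subset\Omega$. Then for some $r\in(R,\frac32R)$ the set $A=B_r\cap\{u>k\}$ satisfies
\[
J(u,A)\le Q\int_AE(0,k,x)\,dx+\frac CR\int_{B_{2R}}(u-k)^+dx.
\]
\end{lemma}

\begin{proof}
For $r\in(R,\frac32R)$ let
\[
v_r(x)=k+(|x|-r)^+,\qquad S_r=\{u>v_r\}.
\]
Since $u-k\le2$, we have $S_r\subset B_{r+2}\subset\subset B_{2R}$. We test with $\min\{u,v_r\}$ in open sets $\Omega'$ with $S_r\subset\Omega'\subset B_{r+2}$, and let $|\Omega'\setminus S_r|\to0$. This gives $J(u,S_r)\le Q\,J(v_r,S_r)$.

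On $S_r\cap B_r=B_r\cap\{u>k\}$ we have $v_r=k$. On $S_r\setminus B_r$ we have $|v_r|\le1$ and $|\nabla v_r|\le1$, so $E(\nabla v_r,v_r,x)\le C$ there. Hence
\[
J(u,S_r\cap B_r)\le Q\int_{S_r\cap B_r}E(0,k,x)\,dx+C\,|S_r\setminus B_r|.
\]
A point $x$ lies in $S_r\setminus B_r$ exactly when $0\le|x|-r<u(x)-k$. This confines $r$ to an interval of length $(u(x)-k)^+$. By Fubini's theorem,
\[
\int_R^{3R/2}|S_r\setminus B_r|\,dr\le\int_{B_{2R}}(u-k)^+dx.
\]
It remains to choose an $r$ for which $|S_r\setminus B_r|$ does not exceed its average.
\end{proof}

Take $k=-1$. By \eqref{growth}, $E(0,-1,x)=0$. In particular $e=0$ a.e.\ on $\{u=-1\}$, since $\nabla u=0$ a.e.\ on that set. Thus the lemma proves \eqref{key}. As $1+u\le2$, it also gives
\begin{equation}\label{area}
J(u,B_R)\le CR^{n-1}\qquad(R\ge4,\ B_{2R}\subset\Omega).
\end{equation}

\subsection{An inequality between $\theta_R$ and $\theta_{4R}$}
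We use the Sobolev embedding $W^{1,1}(B_1)\subset L^{\frac{n+1}n}(B_1)$, with a subcritical exponent so that $n=1$ is included. After scaling, it reads
\[
\Big(R^{-n}\int_{B_R}|f|^{\frac{n+1}n}dx\Big)^{\frac n{n+1}}\le CR^{-n}\int_{B_R}\big(R|\nabla f|+|f|\big)dx.
\]
Let $f=\min\{(2u+1)^+,1\}$. Then $f=1$ on $\{u\ge0\}$, and $\nabla f=0$ a.e.\ outside $\{-\frac12<u<0\}$. On the latter set the potential is bounded below, so, as in \cite{MM},
\[
|\nabla f|=2|\nabla u|\le2\big(|\nabla u|^p+1\big)\le Ce.
\]
Therefore
\begin{equation}\label{sob}
\theta_R^{\frac n{n+1}}\le CR^{1-n}J\big(u,B_R\cap\{u>-\tfrac12\}\big)+CR^{-n}\int_{B_R}(u+\tfrac12)^+dx.
\end{equation}

Now let $R\ge4$ and $B_{4R}\subset\Omega$. By \eqref{sob} and \eqref{key},
\[
\theta_R^{\frac n{n+1}}\le CR^{-n}\int_{B_{2R}}(1+u)\,dx.
\]
We have $1+u\le2$ on $\{u\ge0\}$ and $(1+u)^m\le e/\lambda$ on $\{u<0\}$. So H\"older's inequality and \eqref{area} give
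\[
R^{-n}\int_{B_{2R}}(1+u)\,dx\le C\theta_{4R}+C\big(R^{-n}J(u,B_{2R})\big)^{\frac1m}\le C\big(\theta_{4R}+R^{-\frac1m}\big).
\]
The last two displays yield
\begin{equation}\label{rec}
\theta_{4R}\ge c_0\,\theta_R^{\frac n{n+1}}-R^{-\frac1m}\qquad(R\ge4,\ B_{4R}\subset\Omega).
\end{equation}

\subsection{The iteration}
Let $\sigma_0=(c_0/3)^{n+1}$, so that $c_0s^{\frac n{n+1}}\ge3s$ for $0\le s\le\sigma_0$. Set
\[
\sigma=\min\{\epsilon,\sigma_0\},\qquad\rho_0=\max\{4,\sigma^{-m}\}.
\]
Suppose that $R\ge\rho_0$, $B_{4R}\subset\Omega$, and $\theta_R\ge s$ for some $s\in[\sigma,\sigma_0]$. Then \eqref{rec} gives $\theta_{4R}\ge3s-\sigma\ge2s$. Since $\theta_\rho\ge\sigma$, induction on $j\ge0$ shows that
\[
\theta_{4^j\rho}\ge\min\{2^j\sigma,\sigma_0\}\qquad\text{as long as }B_{4^j\rho}\subset\Omega.
\]
Given $R\ge\rho$ with $B_R\subset\Omega$, choose $j$ with $4^j\rho\le R<4^{j+1}\rho$. Then
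\[
\theta_R\ge4^{-n}\theta_{4^j\rho}\ge4^{-n}\min\{2^j\sigma,\sigma_0\}\ge4^{-n}\sigma.
\]
This proves Theorem~\ref{thm1} and Remark~\ref{rem1}.\qed

\section{Proof of Theorem~\ref{thm2}}
We prove a one-sided estimate for all integrands that are monotone near the well $-1$.

\begin{theorem}\label{thm3}
Let $1<p<m$. Assume that $E$ satisfies \eqref{growth} and
\begin{equation}\label{mono}
E(\xi,\tau,x)\ge E(0,k,x)\qquad\text{whenever }-1\le k\le\tau\le-\tfrac12.
\end{equation}
There are universal $\delta,R_0>0$ such that every minimizer $u$ of \eqref{energy} with $u(0)=0$ satisfies $\theta_R\ge\delta$ whenever $R\ge R_0$ and $B_R\subset\Omega$.
\end{theorem}

The hypotheses hold for $E=F(\xi,\tau,x)+W(\tau,x)$ if $F$ is comparable to $|\xi|^p$, $W$ is comparable to $(1-\tau^2)^m$, and $W(\cdot,x)$ is nondecreasing on $[-1,-\frac12]$. Thus Theorem~\ref{thm3} contains \cite[Theorem 3.1]{SZ}. Applied to $u$ and $-u$, it gives Theorem~\ref{thm2}, and also \cite[Theorem 1.1]{Z} without the condition $p<\frac n{n-1}$.

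We recall the regularity theorem of Giaquinta and Giusti \cite{GG}; see also \cite[Chapter 7]{G}. Suppose that $u\in W^{1,p}(B_2)$, $|u|\le1$, and
\[
\int_{\Omega'}(|\nabla u|^p+1)\,dx\le Q'\int_{\Omega'}(|\nabla v|^p+1)\,dx
\]
for all open $\Omega'\subset\subset B_2$ and all $v\in W^{1,p}(B_2)$ equal to $u$ outside $\Omega'$. Then $u\in C^\alpha(B_1)$, and both $\alpha>0$ and a bound for the norm depend only on $n,p,Q'$. A minimizer of \eqref{energy} has this property with $Q'=1+2^m\Lambda/\lambda$, as one sees by truncating $v$ at $\pm1$ and using \eqref{growth}. So if $B_2\subset\subset\Omega$ and $u(0)=0$, then
\begin{equation}\label{start}
u\ge-\tfrac14\quad\text{in }B_{c_1}
\end{equation}
for a universal $c_1\in(0,1)$.

This information is too weak to overcome the error $R^{-1/m}$ in \eqref{rec}. We make the error multiplicative by measuring $u$ from a level slightly above $-1$. Raised levels also occur in the barriers of \cite{SV} and, together with monotonicity of the potential, in \cite{Z}. For $R\ge4^m$ define
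\[
k_R=-1+R^{-\frac1m}\le-\tfrac34,\qquad M_R=R^{-n}\int_{B_R}(u-k_R)^+dx,
\]
and let $K=2\Lambda/\lambda\ge2$. The next lemma takes the place of \eqref{key}.

\begin{lemma}\label{raised}
Assume \eqref{growth} and \eqref{mono}, and let $u$ be a minimizer. If $R\ge4^m$ and $B_{KR}\subset\Omega$, then
\[
J\big(u,B_R\cap\{u>k_R\}\big)\le CR^{n-1}M_{KR}.
\]
\end{lemma}

\begin{proof}
Let $k=k_{KR}<k_R$. By \eqref{growth}, $E(0,k,x)\le\frac\Lambda{KR}=\frac\lambda{2R}$. We claim that
\begin{equation}\label{point}
\tfrac12\,e\,\chi_{\{u>k_R\}}\le e-E(0,k,x)+\frac\lambda R(u-k)\qquad\text{on }\{u>k\}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $k<u\le k_R$, then $E(0,k,x)\le e$ by \eqref{mono}.
\item If $k_R<u\le0$, then $e\ge\lambda(1+u)^m\ge\frac\lambda R$, so $E(0,k,x)\le\frac12e$.
\item If $u>0$, then $u-k\ge\frac12$, so $E(0,k,x)\le\frac\lambda R(u-k)$.
\end{itemize}
Let $A$ be the set given by Lemma~\ref{cone}. It satisfies $B_R\cap\{u>k_R\}\subset A\subset B_{2R}$. Integrating \eqref{point} over $A$ and using that lemma with $Q=1$, we obtain
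\[
\tfrac12J\big(u,B_R\cap\{u>k_R\}\big)\le\frac CR\int_{B_{2R}}(u-k)^+dx\le CR^{n-1}M_{KR}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $R\ge4^m$ and $B_{KR}\subset\Omega$. Since $k_{KR}<k_R<-\frac12$, inequality \eqref{sob} and Lemma~\ref{raised} give
\[
\theta_R\le CM_{KR}^{1+\frac1n}.
\]
On $\{k_R<u<0\}$ we have $1+u>R^{-1/m}$, and hence
\[
u-k_R\le1+u\le R^{1-\frac1m}(1+u)^m\le CR^{1-\frac1m}e.
\]
Using Lemma~\ref{raised} on this set, and $u-k_R\le2$ on $\{u\ge0\}$, we find
\begin{equation}\label{mass}
M_R\le2\theta_R+CR^{-\frac1m}M_{KR}.
\end{equation}
Together with the bound for $\theta_R$, this gives
\begin{equation}\label{rec2}
M_R\le C_1\Big(M_{KR}^{\frac1n}+R^{-\frac1m}\Big)M_{KR}.
\end{equation}

Fix a universal $R_1\ge4^m$ with $C_1R_1^{-1/m}\le\frac12$. We shall take $R_0\ge R_1$, so we may assume that $B_{R_1}\subset\Omega$. By \eqref{start}, $M_{R_1}\ge\sigma_1$ for a universal $\sigma_1>0$, which we decrease so that $C_1\sigma_1^{1/n}\le\frac12$. For $R\ge R_1$, inequality \eqref{rec2} shows that $M_{KR}<\sigma_1$ forces $M_R<\sigma_1$. By induction,
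\[
M_r\ge\sigma_1\qquad\text{for all }r=K^jR_1,\ j\ge0,\text{ with }B_r\subset\Omega.
\]
For such $r$, if $B_{Kr}\subset\Omega$, then \eqref{mass} and the trivial bound $M_{Kr}\le2|B_1|$ give $2\theta_r\ge\sigma_1-Cr^{-1/m}$. Thus $\theta_r\ge\sigma_1/4$, provided that $r$ exceeds a universal $R_2\ge R_1$.

Finally, let $R\ge R_0:=K^2R_2$ with $B_R\subset\Omega$. Choose $r=K^jR_1$ in the interval $(K^{-2}R,K^{-1}R]$. Then $r>R_2$ and $B_{Kr}\subset\Omega$, so
\[
\theta_R\ge K^{-2n}\theta_r\ge\tfrac14K^{-2n}\sigma_1=:\delta.\qedhere
\]
\end{proof}

\end{document}
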